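# A short proof of the Carbonero–Hompe–Moore–Spirkl theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbonero, Hompe, Moore and Spirkl proved that there are $K_4$-free graphs of arbitrarily large chromatic number whose triangle-free induced subgraphs are all 4-colourable. We give a self-contained proof in a few lines. The vertices of our graph are the partial functions from a finite set to $\mathbb Z_3$, and $f$ is joined to every extension of $f+1$ or $f+2$. The proof needs no auxiliary digraph and no lemma about paths.

## 1. Introduction

We write $\chi$ for the chromatic number and $\omega$ for the clique number. The following theorem disproved a conjecture attributed to Galvin and Rödl, and to Esperet.

**Theorem 1** (Carbonero, Hompe, Moore and Spirkl [2]). *For every $n\in\mathbb N$ there is a graph $G$ with $\chi(G)\ge n$ and $\omega(G)\le 3$ such that every induced subgraph $H$ of $G$ with $\omega(H)\le 2$ satisfies $\chi(H)\le 4$.*

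**Previous proofs.** The proof in [2] builds on a construction of Kierstead and Trotter [6]; see also Reiher's exposition [7]. Briański, Davies and Walczak [1] streamlined the method and extended it to all clique numbers. Theorem 1 is the case $p=3$ of their result for primes. Girão, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan [5] replaced the triangle by any graph with an edge, with a constant depending on that graph.

All the earlier proofs that we know have the same four stages.

1. Construct and orient a base graph of large chromatic number. This is a recursive Zykov-type graph in [2] and a recursive Tutte graph in [1]. One can also orient Erdős's graphs of large girth, an observation credited to Nešetřil in [5].
2. Prove that the orientation is acyclic and has at most one directed path from any vertex to any other.
3. Use the lengths of these paths to define a distance that is additive along chains. Form a second graph by joining vertices according to their distance modulo a prime.
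4. Bound the clique number of the second graph and colour its induced subgraphs.

**What is new.** We prove Theorem 1 with a single graph, given in closed form, and check its three properties directly from the definition. The base graph and its orientation are no longer needed, and stages 2 and 3 disappear. Their purpose was to attach residues modulo 3 to pairs of vertices consistently. Our vertices are $\mathbb Z_3$-valued functions and the residue of a pair is their difference, so consistency is automatic. Section 2 is the entire proof, and it uses no outside result.

Section 3, which is not needed for Theorem 1, gives two by-products. The same graph proves the second theorem of [2], on digraphs. With a known topological bound, it also shows that $4^{n-2}-1$ vertices suffice in Theorem 1 for $n\ge3$.

**Credit.** Step (b) below adapts the 4-colouring of [2], and step (c) uses Zykov's idea [9] of joining a vertex to a rainbow transversal. The graph is an instance of Daneshpajouh's *compatibility graphs* [3]. He bounded their chromatic number topologically and used related instances to obtain graphs with small clique number and large chromatic number [4]. Those papers do not consider the condition on induced subgraphs. Our contribution is to observe that this graph satisfies that condition, and that the whole theorem then has an immediate elementary proof.

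## 2. Proof of Theorem 1

Let $S$ be a finite set. The vertices of $G(S)$ are the functions from nonempty subsets of $S$ to $\mathbb Z_3$. Write $f\subseteq g$ if $g$ extends $f$, and write $f+c$ for the function obtained by adding $c$ to every value of $f$. Put an undirected edge between $f$ and $g$ whenever

$$f+c\subseteq g\qquad\text{for some } c\in\{1,2\}.$$

**(a) We have $\omega(G(S))\le 3$.**

Adjacent vertices have nested domains and differ wherever both are defined. Given a clique, pick a point in the smallest of its domains. All members of the clique are defined at this point, and they take distinct values in $\mathbb Z_3$ there.

**(b) Every triangle-free induced subgraph $H$ of $G(S)$ is 4-colourable.**

Colour each $g\in V(H)$ with one of the four subsets of $\{1,2\}$, namely

$$A(g)=\{c\in\{1,2\} : f+c\subseteq g\text{ for some } f\in V(H)\}.$$

Take an edge of $H$, say $f+c\subseteq g$. Then $c\in A(g)$. If also $c\in A(f)$, then $e+c\subseteq f$ for some $e\in V(H)$. This gives $e+2c\subseteq g$ with $2c\ne0$, so $e,f,g$ form a triangle, a contradiction. Hence $A(f)\ne A(g)$.

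**(c) If $|S|=n!$, then $\chi(G(S))>n$.**

We use induction on $n$. If $|S|=1$, the graph is a triangle. Let $n\ge2$, and suppose that $G(S)$ is properly coloured with $1,\dots,n$. Split $S$ into disjoint sets $S_1,\dots,S_n$ of size $(n-1)!$. By induction the subgraph $G(S_i)$ uses all $n$ colours, so it has a vertex $f_i$ of colour $i$. The $f_i$ have disjoint domains, so

$$(f_1+1)\cup\dots\cup(f_n+1)$$

is a vertex of $G(S)$. It is adjacent to every $f_i$, so no colour is available for it, a contradiction. ∎

## 3. Two by-products

### The digraph theorem

The *dichromatic number* $\vec\chi(D)$ is the least number of parts in a partition of $V(D)$ into sets that induce no directed cycle. The clique number of a digraph is that of its underlying graph.

**Theorem 2** ([2]). *For every $n$ there is an oriented graph $D$ with $\vec\chi(D)\ge n$, with $\omega(D)\le3$, and with no induced directed cycle of odd length at least 5.*

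*Proof.* Let $|S|=(4n)!$. Adjacent vertices of $G(S)$ differ by the constant $1$ or $-1$ on their common domain. Obtain $D$ by directing each edge from $f$ to $g$ when $g=f+1$ there. By (a), $\omega(D)\le3$.

The vertices of a triangle take the values $0,1,2$ at a common point, so every triangle is a directed cycle. A set that induces no directed cycle is therefore triangle-free, and so 4-colourable by (b). By (c), $4\vec\chi(D)\ge\chi(G(S))>4n$.

Call an arc $f\to g$ *rising* if $\operatorname{dom}f\subseteq\operatorname{dom}g$, and *falling* otherwise. A directed odd cycle has two consecutive arcs $e\to f\to g$ of the same kind. Then $\operatorname{dom}f$ lies between $\operatorname{dom}e$ and $\operatorname{dom}g$ under inclusion, and $g=e+2$ on the smallest of these domains. Thus $e$ and $g$ are adjacent. If the cycle has length at least 5, this edge is a chord. ∎

### Examples of exponential size

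The number $v_n$ of vertices in the $n$th graph of [2] satisfies $v_2=2$ and $v_n\ge v_{n-1}^{\,n-1}$, so $v_n\ge 2^{(n-1)!}$ for $n\ge2$. Step (c) gives graphs of comparable size, but a much smaller set $S$ suffices.

**Proposition 3.** *If $|S|=N\ge1$, then $\chi(G(S))\ge N+2$. Consequently, for $n\ge3$ the graph in Theorem 1 can be taken to have $4^{n-2}-1$ vertices.*

The inequality is a special case of [3, Theorem 8], and we repeat that argument in our notation. It uses the following form of Tucker's lemma; see [4, Lemma 1] and Ziegler [8].

**The $\mathbb Z_3$-Tucker lemma.** *Let $|S|=N\ge2$ and $V=V(G(S))$. Suppose that $s\colon V\to\mathbb Z_3$ and $m\colon V\to\{1,\dots,N-1\}$ satisfy $s(f+1)=s(f)+1$ and $m(f+1)=m(f)$ for all $f$. Then there are $f\subseteq g$ in $V$ with $m(f)=m(g)$ and $s(f)\ne s(g)$.*

*Proof of Proposition 3.* For $N=1$ the graph is a triangle. Let $N\ge2$, and suppose that $G(S)$ is properly coloured with $1,\dots,N+1$. For each vertex $f$, let $m(f)$ be the least colour on the triangle $\{f,f+1,f+2\}$, so that $m(f)\le N-1$. Let $s(f)$ be the unique element of $\mathbb Z_3$ for which $f-s(f)$ has colour $m(f)$.

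These maps satisfy the hypotheses of the lemma, so there are $f\subseteq g$ with $m(f)=m(g)$ and $c=s(f)-s(g)\ne0$. Then

$$(f-s(f))+c=f-s(g)\subseteq g-s(g).$$

Thus $f-s(f)$ and $g-s(g)$ are adjacent and have the same colour, a contradiction.

Finally, $G(S)$ has $4^N-1$ vertices. Take $N=n-2$ and apply (a) and (b). ∎

We do not address Davies's question, recorded in [2], of whether the constant 4 in Theorem 1 can be lowered to 3.
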